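# Limit theorems for self-interacting random walks below the cut-time dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van der Hofstad and Holmes proved a central limit theorem for random walk in a weakly disordered, partially random environment, when at least 8 coordinates perform a simple random walk. Without a smallness or symmetry assumption, 13 such coordinates were needed. We prove annealed and quenched invariance principles with 4 such coordinates and arbitrary disorder, and a strong law of large numbers with 3. The results hold for a general class of self-interacting walks, in which both thresholds are optimal. We also prove that the speed of excited random walk is strictly increasing in every dimension $d\ge6$, improving on $d\ge 9$.

## 1. Introduction

### 1.1 The walks

Let $d=d_0+D$, and let $\pi:\mathbb Z^d\to\mathbb Z^D$ be the projection on the last $D$ coordinates. The sets $\pi^{-1}(y)$ are called *fibres*. A *rule* assigns to each finite path $\omega=(\omega_0,\dots,\omega_n)$ a probability $p(\omega;\cdot)$ on a fixed finite set of steps. The associated walk has $X_0=0$, and $X_{n+1}-X_n$ has conditional law $p(X_0,\dots,X_n;\cdot)$. We assume:

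- **(H1)** The rule is translation invariant.
- **(H2)** There are $\delta>0$ and a probability $q$ on $\mathbb Z^D\setminus\{0\}$ such that the image of $p(\omega;\cdot)$ under $\pi$ is $\lambda(\omega)q+(1-\lambda(\omega))\mathbf 1_{\{0\}}$, with $\lambda(\omega)\ge\delta$.
- **(H3)** If $\pi\omega_n\notin\{\pi\omega_0,\dots,\pi\omega_{j-1}\}$, then $p(\omega_0,\dots,\omega_n;\cdot)=p(\omega_j,\dots,\omega_n;\cdot)$.

Thus a step may depend on the whole path since the first visit to the current fibre.

The main examples are *partially random environments*. Let $W=(W_{x,j})_{x\in\mathbb Z^d,\,j\ge1}$ be random step distributions, each of the form in (H2) with the same $q$ and $\delta$. Assume that $W$ is stationary under $\mathbb Z^d$ and that its restrictions to different fibres are independent. Under the quenched law $P_W$, the walk uses $W_{x,j}$ on its $j$-th visit to $x$.

The annealed walk satisfies (H1)–(H3). Indeed, let $L_y(\omega)$ be the product of the quenched probabilities of those steps of $\omega$ that start in the fibre over $y$. If $\omega$ ends with its $j$-th visit to $x$ and $y=\pi x$, the annealed rule is
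$$p(\omega;e)=\frac{E[L_y(\omega)W_{x,j}(e)]}{E[L_y(\omega)]}.\tag{1}$$
If the denominator vanishes, we use $EW_{0,1}(e)$. This setting contains the partially random environments of [1, 2, 3], where $D$ is called $d_1$. It also contains excited random walk, with $D=d-1$.

### 1.2 The best previous results

For environments that are i.i.d. over sites, the following was known.

- Van der Hofstad and Holmes [1, Theorems 2.4 and 2.5] proved an annealed central limit theorem for $D\ge8$ and a weak law of large numbers for $D\ge5$. Both require small disorder.
- For constant $\lambda$, Bolthausen, Sznitman and Zeitouni [2] proved a strong law for $D\ge5$. They proved a quenched invariance principle for $D\ge13$, and for $D\ge7$ under antipodal symmetry.
- Holmes and Sun [3] extended the strong law to random $\lambda$ and to cookie environments. They assume that the two-sided $q$-walk has cut times, which for centred $q$ means $D\ge5$.

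Other invariance principles need further structure, such as directional transience [6, 7] or small isotropic disorder [8]. The recently announced directional zero–one law [9] yields the law of large numbers for ordinary nearest-neighbour walks in i.i.d. elliptic environments. It does not concern cookie environments, general rules, or fluctuations.

Monotonicity of the speed of excited random walk was a motivating question in [1]. It was proved for $d\ge9$ in [4], and for $d\ge8$ and small excitation in [5].

### 1.3 New results

Interpolate $X$ linearly and put $B_n(t)=(X_{nt}-ntv)/\sqrt n$.

**Theorem 1.** Assume (H1)–(H3).

**(a)** If the $q$-walk is transient, then $X_n/n\to v$ almost surely for a deterministic $v$. In particular, this holds for simple random walk $q$ with $D\ge3$.

Suppose from now on that $D\ge4$, that $q$ has mean zero, and that its support spans $\mathbb R^D$.

**(b)** The process $B_n$ converges in law to a Brownian motion with deterministic covariance $\Sigma$. Moreover $\operatorname{Cov}(X_n)/n\to\Sigma$, and $EX_n=nv+O(n^\varepsilon)$ for every $\varepsilon>0$. If the walk is nearest-neighbour and all $2d$ first steps have positive probability, then $\Sigma$ is positive definite.

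**(c)** In a partially random environment, $B_n$ converges to the same Brownian motion under $P_W$, for almost every $W$.

**Theorem 2.** Let $d_0=1$ and let $q$ be simple random walk. For $D\le2$ there is a nearest-neighbour rule satisfying (H1)–(H3) for which $X_n/n$ almost surely has no limit. For $D=3$ there is one for which $(B_n)$ is not tight.

Excited random walk with parameter $\beta\in[0,1]$ steps by $\pm e_1$ with probability $(1\pm\beta)/(2d)$ on its first visit to a site. All its other nearest-neighbour transition probabilities are $1/(2d)$. Let $v(\beta)$ be the first coordinate of its velocity.

**Theorem 3.** For $d\ge6$ and $0\le\beta<\beta'\le1$,
$$v(\beta')-v(\beta)\ge\frac{\beta'-\beta}{8d}.$$

The examples in Theorem 2 use the history of a whole fibre, so they do not rule out an invariance principle for site-i.i.d. environments with $D\le3$. We do not improve the error terms that [1] obtains for small disorder and large $D$. We also do not settle monotonicity for $2\le d\le5$.

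**The idea.** For centred $q$ and $D\le4$, the two-sided $q$-walk $S$ has no cut times. However, what happens at time $k$ depends only on the past. It therefore suffices to find $c\le k$ such that $S(-\infty,c-1]$ and $S[c,k]$ are disjoint. Such a time exists whenever $S$ is transient. Our main estimate shows that for $D\ge4$ the distance $k-c$ has tail at most $r^{-1+o(1)}$.

We write $S[a,b]=\{S_j:a\le j\le b\}$. Constants $C$ may change from line to line, and may depend on the model and on $\varepsilon$.

## 2. Construction and the law of large numbers

As in [2, 3], we sample the projected walk first. Let $\zeta_k=(\xi_k,U_k)$, $k\in\mathbb Z$, be i.i.d. Here $\xi_k$ has law $q$, and $U_k=(U_{k,j})_{j\ge1}$ is an independent sequence of independent uniform variables on $[0,1]$. Put $S_0=0$ and $S_{k+1}-S_k=\xi_k$.

The walk is built in *stages*. Stage $k$ takes place in the fibre over $S_k$ and uses $U_{k,1},U_{k,2},\dots$ in turn. Suppose that the history is $\omega$ and the next uniform variable is $U$.

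- If $U\le\lambda(\omega)$, use $U/\lambda(\omega)$ to draw a step from $p(\omega;\cdot)$ conditioned to have projection $\xi_k$. This ends the stage.
- Otherwise, use $(U-\lambda(\omega))/(1-\lambda(\omega))$ to draw a step from $p(\omega;\cdot)$ conditioned to have projection $0$.

All draws use one fixed ordering of the steps. By (H2), this produces the correct law. Stage $k$ lasts at most $\gamma_k=\min\{j:U_{k,j}\le\delta\}$ steps. The $\gamma_k$ are i.i.d. geometric variables, independent of $S$.

For $a\le k$, let $f_k^a$ be the pair (displacement, duration) of stage $k$ for the walk started with no history at stage $a$. It is a function of $\zeta_a,\dots,\zeta_k$, and $|f^a_k|\le C\gamma_k$. Our walk $X$ is the one started at stage $0$.

If $a\le c\le k$, then
$$S[a,c-1]\cap S[c,k]=\emptyset\quad\Longrightarrow\quad f_k^a=f_k^c.\tag{2}$$
Indeed, by (H1), (H3) and induction on the steps, the two walks take the same steps throughout stages $c,\dots,k$.

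**Proof of Theorem 1(a).** James and Peres [10] proved that a transient lattice walk with bounded steps almost surely has infinitely many $r$ with $S[0,r]\cap S[r+1,\infty)=\emptyset$. Applied to the time reversal of $S$, this shows that
$$R_k=\min\{r\ge0:\ S(-\infty,k-r-1]\cap S[k-r,k]=\emptyset\}$$
is almost surely finite. Define $f_k=(\Delta_k,\tau_k)=f_k^{k-R_k}$. This is a fixed function of $(\zeta_k,\zeta_{k-1},\dots)$, so $(f_k)$ is stationary and ergodic. By (2), $f_k^a=f_k$ whenever $a\le k-R_k$.

For every $r$, the ergodic theorem therefore gives
$$\limsup_{m\to\infty}\frac1m\sum_{k=0}^{m-1}|f_k^0-f_k|\le C\,E[\gamma_0]\,P(R_0>r)\quad\text{a.s.}$$
The right side tends to $0$ as $r\to\infty$. Let $T_m$ be the time at which $X$ begins stage $m$. We obtain $T_m/m\to E\tau_0$ and $X_{T_m}/m\to E\Delta_0$. Since the steps are bounded,
$$X_n/n\to v:=E\Delta_0/E\tau_0 .\qquad\square$$

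## 3. The cut-time estimate

In Sections 3–5, $D\ge4$ and $q$ is as in Theorem 1(b). We use the standard bound [15]
$$\sup_yP(S_n=y)\le C(n+1)^{-D/2}\le C(n+1)^{-2}.\tag{3}$$
Call a time $c$ *isolated up to $n$* if $S(-\infty,c-1]$, $\{S_c\}$ and $S[c+1,n]$ are pairwise disjoint. The first lemma is a classical last-intersection argument; compare [14].

**Lemma 4.** For $\ell\ge1$, the probability that $0$ is isolated up to $\ell$ is at least $1/(C\log(\ell+1))$.

*Proof.* By (3), for $i\ge0$,
$$P(S_i\in S(-\infty,0])\le\sum_{j\ge0}P(S_{i+j}=0)\le \frac C{i+1}.$$
So for a large constant integer $L$, the set $S[L\ell+1,(L+1)\ell]$ avoids $S(-\infty,0]$ with probability at least $1/2$.

On this event, let $i\in[0,L\ell]$ be maximal with $S_i\in S(-\infty,0]$. Let $j\ge0$ be maximal with $S_{-j}=S_i$; it is finite by transience. Then $S(-\infty,-j-1]$, $\{S_i\}$ and $S[i+1,i+\ell]$ are pairwise disjoint. For fixed $i,j$, the increments inside and outside $[-j,i]$ are independent. Hence
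$$\tfrac12\le P(0\text{ is isolated up to }\ell)\sum_{i=0}^{L\ell}\sum_{j\ge0}P(S_{i+j}=0).$$
The double sum is at most $C\log(\ell+1)$. $\square$

Fix an integer $K\ge4$. For $i\ge K$, let $F_i$ be the event that there is no $c\in[2^i,2^{i+1})$ with
$$S[2^{i-K},c]\cap S[c+1,2^{i+K}]=\emptyset .$$

**Lemma 5.** For every $\eta>0$, the probability that more than $\eta n$ of the events $F_K,\dots,F_n$ occur is at most $C_{K,\eta}2^{-n}$.

*Proof.* We may assume that $n$ is large. Let $u(\ell)=P(S[-\ell,0]\cap S[1,\ell]=\emptyset)$. This function is nonincreasing, and $u(\ell)\ge1/(C\log(\ell+1))$ by Lemma 4.

Put $w=\lceil3\log_2n\rceil$ and take $\max(K,w)\le i\le n$. Set $\ell=2^{i-w}$ and $\ell'=2^{i+K}$. Consider the $m=2^{w-1}$ times $c=2^i+(2j-1)\ell$, $1\le j\le m$. Let $N$ count those for which
$$S[c-\ell,c]\cap S[c+1,c+\ell]=\emptyset.$$
Let $N'$ count those for which this holds with $\ell'$ in place of $\ell$.

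Then $N$ is binomial with parameters $m$ and $u(\ell)$. Also $N'\le N$, $EN'=mu(\ell')$, and $N'=0$ on $F_i$. By the inequalities of Chebyshev and Markov,
$$\begin{aligned}P(F_i)&\le P\big(N\le \tfrac12mu(\ell)\big)+P\big(N-N'\ge \tfrac12mu(\ell)\big)\\&\le\frac4{mu(\ell)}+2\Big(1-\frac{u(\ell')}{u(\ell)}\Big)\le\frac C{n^2}+2\log\frac{u(2^{i-w})}{u(2^{i+K})}.\end{aligned}$$
The logarithms telescope, so
$$\sum_{i=K}^nP(F_i)\le w+C+2(w+K)\log\frac1{u(2^{n+K})}\le C_K(\log n)^2.$$

Events $F_i$ with indices in one residue class modulo $2K$ depend on disjoint sets of increments, so they are independent. If more than $\eta n$ events occur, some class contributes more than $\eta n/(2K)$. The exponential Markov inequality with parameter $2K/\eta$ bounds this probability by
$$2K\exp\big(-n+e^{2K/\eta}C_K(\log n)^2\big)\le C_{K,\eta}2^{-n}.\qquad\square$$

For $A\subset\mathbb Z^D$, call $k\ge0$ *$A$-good* if there is $c\in[0,k]$ with
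$$S[c,k]\cap\big(A\cup S[0,c-1]\big)=\emptyset.$$
For deterministic $A$, let $b_k(A)$ be the probability that $k$ is not $A$-good.

**Proposition 6.** For every $\varepsilon>0$ there is $C$ such that, for all $k\ge1$ and all $A$,
$$b_k(A)\le Ck^{\varepsilon-1}\Big(1+\frac{|A\cap\{y:|y|\le k^{1/2+\varepsilon}\}|}{k}\Big).$$

*Proof.* By Azuma's inequality, $S[0,k]$ leaves the ball in the statement with probability at most $C/k$. So we may assume that $A$ lies in this ball.

Put $S'_t=S_{k-t}$, a walk with step law $q(-\,\cdot)$. Define $n$ by $2^n\le k<2^{n+1}$, and let
$$\Gamma_b=S'[2^b,2^{b+1}-1]\quad(b<n),\qquad \Gamma_n=S'[2^n,k]\cup A.$$
Let $\eta=\varepsilon/2$, and let $K\ge4$ be chosen below. Call an integer interval $[a,b]\subset[0,n]$ a *bridge* if $b-a\ge K$ and $S'[0,2^{a+1}-1]$ meets $\Gamma_b$.

*Step 1: the probability of a family of bridges.* Fix $a,b$ with $b-a\ge K$, and condition on the first $2^{b-1}$ increments of $S'$. For $s<2^{a+1}$ and $t\ge2^b$, (3) bounds the conditional probability of $S'_s=S'_t$ by $C4^{-b}$.

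When $b=n$, the point $S'_s$ equals $S_{k-2^{n-1}}$ plus a function of the conditioned increments. Since $S_{k-2^{n-1}}$ is independent of those increments, the conditional probability of $S'_s\in A$ is at most $C4^{-n}|A|$.

Thus $[a,b]$ is a bridge with conditional probability at most $C_02^{a-b}$, with an extra factor $1+|A|/k$ when $b=n$. The constant $C_0\ge1$ does not depend on $K$. For $b<n$, this event is determined by the first $2^{b+1}$ increments. If $b_{l+1}\ge b_l+2$ for all $l$, successive conditioning therefore gives
$$P(\text{all }[a_l,b_l]\text{ are bridges})\le(1+|A|/k)\prod_lC_02^{-(b_l-a_l)}.\tag{4}$$

*Step 2: bridges cover most scales.* Suppose that $k$ is not $A$-good. Let $K\le i\le n-K$, and suppose that $F_i$ fails for $S'$, with witness $c\in[2^i,2^{i+1})$. Since $k$ is not $A$-good, $S'[0,c]$ meets $A\cup S'[c+1,k]$.

If it meets $A$, then $[i,n]$ is a bridge. Otherwise $S'_s=S'_t$ for some $0\le s\le c<t\le k$. Put $b=\lfloor\log_2t\rfloor\ge i$. By the choice of $c$, either $t>2^{i+K}$ or $s<2^{i-K}$. In the first case $[i,b]$ is a bridge, and in the second case $[i-K,b]$ is a bridge.

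In every case $i$ lies in a bridge. By Lemma 5, outside an event of probability $C2^{-n}$, the bridges then cover at least $(1-\eta)n-2K$ integers.

*Step 3: extracting a separated family.* As with the laces of [16], take a minimal family of bridges with the same union. It can be ordered so that both $a_l$ and $b_l$ increase strictly. No integer lies in three members, so there are at most $m_0=2(n+1)/K$ members.

Discard each member for which $b_l=b_{l-1}+1$. A discarded member adds one integer to the union of its predecessors, and any other member adds at most $b_l-a_l+1$. So the remaining family has right endpoints at least $2$ apart, and satisfies
$$\sum_l(b_l-a_l)\ge(1-\eta)n-2K-m_0.$$

Such a family is determined by its sets of left and right endpoints. There are therefore at most $2^{2H(2/K)(n+1)}$ possibilities, where $H$ is the binary entropy function. Choose $K$ so that $2^{2H(2/K)}(2C_0)^{2/K}\le2^\eta$. By (4) and a union bound,
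$$b_k(A)\le C2^{-n}+C(1+|A|/k)\,2^{-(1-2\eta)n}.\qquad\square$$

We will evaluate the function $b_k$ at random sets.

**Corollary 7.** Let $\varepsilon>0$ and $n\ge1$.

1. If $A\subset S[0,\infty)$ or $A\subset S(-\infty,0]$, then $\|b_k(A)\|_2\le C(k+1)^{\varepsilon-1}$ for all $k\ge0$.
2. If $A\subset S(-\infty,m]-S_m$ for a random $m\in[0,n]$, then $E\sum_{k=0}^nb_k(A)\le Cn^\varepsilon$.

*Proof.* For $r\ge1$, (3) gives
$$\sup_y\sum_{j\ge0}P(|y+S_j|\le r)\le\sum_{j\ge0}\min\{1,Cr^D(j+1)^{-D/2}\}\le Cr^2.$$
By the Markov property, the total time spent in $\{|y|\le r\}$ has $\nu$-th moment at most $\nu!(Cr^2)^\nu$ for every integer $\nu\ge1$. The same holds for the reversed walk.

In case 1, $|A\cap\{|y|\le r\}|$ therefore has $L^2$ norm at most $Cr^2$. In case 2, it is bounded by a maximum of $n+1$ such occupation times, so its mean is at most $C_\nu(n+1)^{1/\nu}r^2$. Take $\nu$ large and apply Proposition 6 with a smaller $\varepsilon$. $\square$

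## 4. The annealed invariance principle

We use the following theorem of Peligrad and Utev [11, Theorem 1.1]. Let $(g_k)$ be a real, centred, stationary, ergodic sequence in $L^2$, and put $M_n=\sum_{k=0}^{n-1}g_k$. Suppose that
$$\sum_{n\ge1}n^{-3/2}\,\big\|E[M_n\mid g_j,\ j<0]\big\|_2<\infty.$$
Then $\sigma^2=\lim EM_n^2/n$ exists, and $M_{\lfloor nt\rfloor}/\sqrt n$ converges in law to a Brownian motion of variance $\sigma^2$. Moreover, the variables $\max_{m\le n}M_m^2/n$ are uniformly integrable.

Fix $\varepsilon\in(0,1/6)$. Put $g_k=\Delta_k-v\tau_k$, which is centred, and define $M_n$ as above. Define $g_k^a$ from $f_k^a$ in the same way. Let $\mathcal F=\sigma(\zeta_j:j<0)$ and $A=S(-\infty,0]$, and let $\mathcal B_k$ be the event that $k$ is not $A$-good. Outside $\mathcal B_k$ we have $R_k\le k$. Hence
$$|g_k-g_k^0|\le C\gamma_k\mathbf 1_{\mathcal B_k}.$$
Since $g_k^0$ is independent of $\mathcal F$,
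$$E[g_k\mid\mathcal F]=E[g_k-g_k^0\mid\mathcal F]-E[g_k-g_k^0].$$
Also $E[\gamma_k\mathbf 1_{\mathcal B_k}\mid\mathcal F]=b_k(A)/\delta$. Corollary 7 now gives
$$\|E[M_n\mid\mathcal F]\|_2\le Cn^\varepsilon.\tag{5}$$

Let $\Lambda_n=\sum_{k=0}^n\gamma_k\mathbf 1_{\mathcal B_k}$. For $j\le k$, the event $\mathcal B_k$ implies that $k-j$ is not good for the walk $S_{j+\cdot}-S_j$ and the set $S(-\infty,j]-S_j$. Conditioning at time $j$ and using Cauchy–Schwarz,
$$P(\mathcal B_j\cap\mathcal B_k)\le P(\mathcal B_j)^{1/2}\|b_{k-j}(A)\|_2\le C(j+1)^{(\varepsilon-1)/2}(k-j+1)^{\varepsilon-1}.$$
Therefore
$$E\Lambda_n^2\le Cn^{1/2+2\varepsilon}=o(n).\tag{6}$$

**Convergence.** By (5), the Peligrad–Utev theorem applies to $\theta\cdot g_k$ for every $\theta\in\mathbb R^d$. So the processes $M_{\lfloor nt\rfloor}/\sqrt n$ are tight, with continuous limits. Their increments are asymptotically centred Gaussian, with covariance $\Sigma_0=\lim\operatorname{Cov}(M_n)/n$ per unit time.

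Increments over disjoint intervals are asymptotically independent. Indeed, by (6) and stationarity, $\sum_{a\le k<b}g_k$ may be replaced by $\sum_{a\le k<b}g_k^a$, which depends only on $\zeta_a,\dots,\zeta_{b-1}$. Hence the limit is Brownian motion with covariance $\Sigma_0$.

Define $m(t)$ by $T_{m(t)}\le t<T_{m(t)+1}$. Then $m(t)\le t$, and $m(t)/t\to1/E\tau_0$ almost surely. Since $X_{T_m}-vT_m=\sum_{k=0}^{m-1}g_k^0$,
$$\sup_{t\le n}|X_t-tv-M_{m(t)}|\le C\big(\Lambda_n+\max_{0\le k\le n}\gamma_k\big).$$
The right side is $o(\sqrt n)$ in $L^2$. So $B_n$ converges to Brownian motion with covariance $\Sigma=\Sigma_0/E\tau_0$. The same bound shows that $|X_n-nv|^2/n$ is uniformly integrable, and hence $\operatorname{Cov}(X_n)/n\to\Sigma$.

**Nondegeneracy.** Assume the additional hypothesis in Theorem 1(b). Fix $\theta\ne0$ and put $s_n=\|\theta\cdot M_n\|_2$. If the first $d_0$ coordinates of $\theta$ vanish, then $\theta\cdot g_k=\pi\theta\cdot\xi_k$, because $\pi v=0$. These variables are i.i.d. with positive variance, and we are done.

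Otherwise $\theta_i\ne0$ for some $i\le d_0$. Given $\xi_0$, stage $0$ consists with positive probability of the step $e_i$ followed by $(0,\xi_0)$, and likewise with $-e_i$. So $\operatorname{Var}(\theta\cdot g_0^0\mid\xi_0)\ge1/C$.

Condition on $S$, and suppose that $c\in[0,n-1]$ is isolated up to $n$. Then $g_c=g_c^c$ depends only on $U_c$. No other term of $M_n$ depends on $U_c$, because $g_k=g_k^{c+1}$ for $c<k<n$. The isolated times thus contribute conditionally independent summands, and Lemma 4 gives
$$s_n^2\ge \frac n{C\log(n+1)}.$$

By stationarity and (5), $s_{2n}^2\ge2s_n^2-2Cn^\varepsilon s_n$. This implies $s_{2n}\ge\sqrt2\,(s_n-Cn^\varepsilon)$. Iterating along $n,2n,4n,\dots$ yields
$$(\theta^{\mathsf T}\Sigma_0\theta)^{1/2}\ge s_n/\sqrt n-Cn^{\varepsilon-1/2},$$
which is positive for large $n$.

## 5. The mean and the quenched invariance principle

**Lemma 8.** Let $A\subset\mathbb Z^D$. Let $p'$ be a rule satisfying (H2) with the same steps, $q$ and $\delta$ as $p$. Suppose that
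$$p'(\omega_0,\dots,\omega_t;\cdot)=p(\omega_j,\dots,\omega_t;\cdot)\quad\text{whenever }\omega_0=0\text{ and }\pi\omega_t\notin A\cup\{\pi\omega_0,\dots,\pi\omega_{j-1}\}.$$
Then walks $X'$ and $X''$ with rules $p'$ and $p$ can be coupled so that, for $n\ge1$,
$$E\max_{t\le n}|X'_t-X''_t|\le C\Big(\log(n+1)+\sum_{k=0}^nb_k(A)\Big).$$

*Proof.* Build both walks from the same variables $\zeta_k$. Suppose that $k$ is $A$-good, with witness $c$. As in (2), during stages $c,\dots,k$ both walks take the steps of the $p$-walk started afresh at stage $c$.

Let $\Lambda$ be the sum of $\gamma_k$ over those $k\in[0,n]$ that are not $A$-good. The times at which the two walks begin any stage $m\le n$ differ by at most $\Lambda$. Their positions at those times differ by at most $C\Lambda$. Since the steps are bounded,
$$\max_{t\le n}|X'_t-X''_t|\le C\big(\Lambda+\max_{0\le k\le n}\gamma_k\big).$$
Now take expectations. $\square$

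**End of the proof of Theorem 1(b).** Given $X_0,\dots,X_n$, the walk $X_{n+\cdot}-X_n$ satisfies the hypothesis of Lemma 8 with $A=\pi X[0,n]-\pi X_n$. By Corollary 7(2),
$$|EX_{2n}-2EX_n|\le Cn^\varepsilon.$$
Divide by $2n$ and sum along $n,2n,4n,\dots$. Since $EX_m/m\to v$ by bounded convergence, we get $|EX_n/n-v|\le Cn^{\varepsilon-1}$. $\square$

**Proof of Theorem 1(c).** We use the two-walk variance method of Bolthausen and Sznitman [12]. Fix an integer $T\ge1$ and a bounded Lipschitz function $\Phi$ on $C([0,T],\mathbb R^d)$. Let $X$ and $X'$ be independent given $W$, each with law $P_W$.

Average over $W$ and condition on the path $\alpha=(X_0,\dots,X_{nT})$. The rule of $X'$ is then (1), with $L_y(\omega)$ replaced by $L_y(\alpha)L_y(\omega)$. We have $L_y(\alpha)=1$ for $y\notin A:=\pi X[0,nT]$, so Lemma 8 applies. It provides a walk $X''$ that has the annealed law and is independent of $\alpha$.

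Write $B_n'$ and $B_n''$ for the rescaled versions of $X'$ and $X''$. By Corollary 7(1),
$$\operatorname{Var}\big(E_W\Phi(B_n)\big)=E\big[\Phi(B_n)\big(\Phi(B'_n)-\Phi(B''_n)\big)\big]\le C_{\Phi,T}\,n^{\varepsilon-1/2}.$$
Since $\varepsilon<1/6$, this is summable along $n_j=j^3$. So $E_W\Phi(B_{n_j})-E\Phi(B_{n_j})\to0$ almost surely.

Apply this to a countable convergence-determining family of functions $\Phi$ for each $T$. For almost every $W$, it follows that $B_{n_j}$ converges under $P_W$ to the Brownian motion of part (b). For $n_j\le n<n_{j+1}$ we have
$$B_n(t)=\sqrt{n_j/n}\;B_{n_j}(tn/n_j),$$
and $n_{j+1}/n_j\to1$. Hence the whole sequence converges. $\square$

## 6. Optimality: proof of Theorem 2

Given a sequence $a_j\in\{0,1/2\}$, define a rule as follows. On its $j$-th arrival in a fibre, the walk steps by $e_1$ with probability $a_j$. Time $0$ counts as an arrival. In all other cases the walk takes a simple random walk step in the last $D$ coordinates. This rule satisfies (H1)–(H3) with $\delta=1/2$.

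Let $Z$ be the first coordinate of $X$, and let $\rho_m=|S[0,m-1]|$. Note that $T_m=m+Z_{T_m}\le2m$.

**The case $D\le2$.** By recurrence, $\rho_m/m\to0$ in probability [15]. Suppose that $a_j=a$ for all $j>J$. Then at most $J\rho_m$ of the first $m$ stages use a parameter other than $a$, so $Z_{T_m}/T_m\to a/(1+a)$ in probability.

The first $m$ stages involve only $a_1,\dots,a_m$. We can therefore choose $0=m_0<m_1<\cdots$ inductively as follows. On $(m_{i-1},m_i]$, put $a_j=0$ for odd $i$ and $a_j=1/2$ for even $i$. Take $m_i$ so large that $Z_{T_{m_i}}/T_{m_i}$ is within $1/10$ of $0$ or $1/3$, respectively, with probability at least $1-2^{-i}$. By Borel–Cantelli, $Z_n/n$ almost surely has no limit.

**The case $D=3$.** Take $a_1=1/2$ and $a_j=0$ for $j\ge2$. Given $S$, the variable $Z_{T_m}$ is binomial with parameters $\rho_m$ and $1/2$. So $Z_{T_m}=\rho_m/2+O_P(\sqrt m)$.

If $(B_n)$ were tight, then
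$$Z_{T_m}-v_1T_m=(1-v_1)Z_{T_m}-v_1m$$
would be $O_P(\sqrt m)$. Since $v_1\le1/2$, the range $\rho_m$ would be within $O_P(\sqrt m)$ of a deterministic sequence. This contradicts the theorem of Jain and Pruitt [13] that, in dimension three, $(\rho_m-E\rho_m)/\sqrt{m\log m}$ has a nondegenerate normal limit. $\square$

## 7. Monotonicity: proof of Theorem 3

The proof in [4] differentiates the expansion of [1] term by term. We differentiate first, and then apply the history-forgetting step of [1] to the influence of a single step. Only the $\ell^2$ norm of the Green function is then needed.

Write $X=(Z,Y)$ with $Y\in\mathbb Z^D$ and $D=d-1\ge5$. Then $Y$ is a lazy simple random walk with holding probability $1/d$. Put
$$\chi_t=\mathbf 1\{Y_{t+1}=Y_t\},\qquad I_t^s=\mathbf 1\{X_t\notin X[s,t-1]\}.$$
Given $Y$, the coordinate $Z$ moves only when $\chi_t=1$. Its step is then $\pm1$, with conditional mean $\beta I_t^0$.

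**Step 1: influences.** Fix $n$ and condition on $Y$. Let the *$s$-dynamics* be the dynamics with $I^s_t$ in place of $I_t^0$. For $s\le t\le n$, let $V_t^s(X_s,\dots,X_t)$ be the mean of $Z_n$ when the given path is continued by the $s$-dynamics. For $t<n$ with $\chi_t=1$, define
$$Q_t^s=\tfrac12\big[V_{t+1}^s(X_s,\dots,X_t,X_t+e_1)-V_{t+1}^s(X_s,\dots,X_t,X_t-e_1)\big].$$
Suppose that the path is instead continued with arbitrary adapted step means $\mu_i$. Telescoping $V_{i+1}^s-V_i^s$ gives
$$E[Z_n]-V_t^s=E\sum_{i=t}^{n-1}\chi_i(\mu_i-\beta I_i^s)Q_i^s.\tag{7}$$
Take $s=t=0$ and $\mu_i=\beta'I_i^0$. Divide by $\beta'-\beta$, let $\beta'\to\beta$, and average over $Y$. All the expectations are polynomials in the parameters, so
$$\frac{d}{d\beta}E_\beta Z_n=\sum_{t=0}^{n-1}E_\beta[\chi_tI_t^0Q_t^0].\tag{8}$$

**Step 2: a bound depending only on $Y$.** Given $Y$, translation invariance shows that $V_{t+1}^{t+1}$ equals $Z_{t+1}$ plus a constant. Apply (7) to $V_{t+1}^{t+1}$ with $\mu_i=\beta I_i^s$. This gives
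$$Q_t^s=1-\frac\beta2\sum_{i=t+1}^{n-1}\chi_i\,(E_+-E_-)\big[(I_i^{t+1}-I_i^s)\,Q_i^{t+1}\big].\tag{9}$$
Here $E_\pm$ denotes continuation by the $s$-dynamics after the step $\pm e_1$ at time $t$. The factor $I_i^{t+1}-I_i^s$ is $0$ or $1$, and it vanishes unless $Y_i\in Y[s,t]$.

Define functions of $Y$ by the backward recursion
$$h_t^s=1+\sum_{i=t+1}^{n-1}\chi_i\,\mathbf 1\{Y_i\in Y[s,t]\}\,h_i^{t+1}.$$
We claim that, for every path,
$$|Q_t^s-1|\le\tfrac12(h_t^s-1).\tag{10}$$
This is clear for $t=n-1$. Suppose that it holds at all times after $t$, and write $h=h_i^{t+1}\ge1$. The quantity in square brackets in (9) then lies in $[(1-h)/2,(1+h)/2]$, an interval of length $h$. Its two expectations therefore differ by at most $h$. Substituting in (9) proves (10).

**Step 3: summing the diagrams.** Let $G$ be the Green function of $Y$, and put $r=\|G\|_2^2/d$. Unfolding the recursion, with $t_{-1}=-1$ and $t_0=t$, gives
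$$h_t^0-1=\sum_{N\ge1}\ \sum_{t<t_1<\dots<t_N<n}\ \prod_{l=1}^N\chi_{t_l}\mathbf 1\{Y_{t_l}\in Y[t_{l-2}+1,t_{l-1}]\}.$$
Bound the $l$-th indicator by the number of $s_l\in(t_{l-2},t_{l-1}]$ with $Y_{s_l}=Y_{t_l}$. The times are ordered as
$$s_1\le t_0<s_2\le t_1<\dots<s_N\le t_{N-1}<t_N.$$
Put $y_l=Y_{t_l}-Y_{t_N}$, so that $y_N=0$, and set $y_{N+1}=0$. Each of the holding steps at $t_0,\dots,t_N$ has probability $1/d$. Summing over the lengths of the intervening time intervals, we obtain
$$E[\chi_t(h_t^0-1)]\le\sum_{N\ge1}d^{-N-1}\sum_{y_0,\dots,y_{N-1}}\ \prod_{l=1}^NG(y_{l-1}-y_l)\,G(y_{l+1}-y_{l-1}).$$
The variable $y_0$ occurs only in the factor $l=1$. By Cauchy–Schwarz, the sum of that factor over $y_0$ is at most $\|G\|_2^2$. We then sum over $y_1,y_2,\dots$ in the same way. For $r<1$ this gives
$$E[\chi_t(h_t^0-1)]\le\frac1d\,\frac r{1-r}.\tag{11}$$

By time reversal,
$$E_\beta[\chi_tI_t^0]\ge \frac1d\,P(Y_t\notin Y[0,t-1])\ge\frac1{dG(0)}.$$
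Combining this with (8), (10) and (11) yields
$$\frac{d}{d\beta}E_\beta Z_n\ge\frac nd\Big(\frac1{G(0)}-\frac r{2(1-r)}\Big).\tag{12}$$

**Step 4: the constants.** By Parseval's identity, $\|G\|_2^2=(d/D)^2\Theta_D$, where
$$\Theta_D=E\Big[\Big(1-\frac1D\sum_{i=1}^D\cos\varphi_i\Big)^{-2}\Big]$$
and the $\varphi_i$ are independent uniform angles. An average of $D\ge5$ numbers is the mean of the averages over its five-element subsets. So Jensen's inequality gives $\Theta_D\le\Theta_5$.

The number $\Theta_5$ is the bubble integral of five-dimensional simple random walk. Its value is $1.9349\ldots$ (see [17, Appendix B]), and we use only $\Theta_5<2$. For $d\ge6$ it follows that
$$r=\frac{d\,\Theta_D}{D^2}\le\frac{12}{25},\qquad G(0)\le\|G\|_2\le\frac{6\sqrt2}5.$$
The bracket in (12) is therefore at least $\frac5{6\sqrt2}-\frac6{13}>\frac18$.

Integrate (12) from $\beta$ to $\beta'$, divide by $n$, and let $n\to\infty$. By Theorem 1(a) and bounded convergence, $E_\beta Z_n/n\to v(\beta)$. This proves Theorem 3. $\square$
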